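\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Rdb}{\mathbb{R}}

\begin{document}

\title[An elementary solution to Peller's problem]{An elementary solution to
Peller's problem on Koplienko-Neidhardt trace formulae for unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coine, Le Merdy, Potapov, Sukochev and Tomskova showed that
$$
f(e^{iZ}U)-f(U)-\frac{d}{dt}\bigl(f(e^{itZ}U)\bigr)_{\vert t=0}
$$
can fail to be of trace class when $f\in C^2(\Tdb)$, $U$ is unitary and $Z$ is
a self-adjoint Hilbert-Schmidt operator. We give a short self-contained proof.
It uses Hilbert's inequality and the fact that a unitary matrix commutes with
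its functions, and needs neither operator integrals nor Schur multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a complex Hilbert space, and write $\mathcal S^1(\mathcal H)$
and $\mathcal S^2(\mathcal H)$ for its trace class and its Hilbert-Schmidt class.
Consider a unitary $U$ and a self-adjoint $Z$ on $\mathcal H$, and a function $f$
on the unit circle $\Tdb$. When $Z\in\mathcal S^1(\mathcal H)$ and $f$ is smooth
enough, Krein's formula \cite{Krein} expresses the trace of $f(e^{iZ}U)-f(U)$ as
an integral of $f'$ against a spectral shift function. When $Z$ is only in
$\mathcal S^2(\mathcal H)$, one works instead with the Taylor remainder
\begin{equation}\label{second}
\Gamma_f(U,Z):=f(e^{iZ}U)-f(U)-\frac{d}{dt}\bigl(f(e^{itZ}U)\bigr)_{\vert t=0}.
\end{equation}
The Koplienko-Neidhardt formula \cite{Ko,Ne} expresses its trace through the
second derivative of $f$.

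Peller \cite{Peller} proved that $\Gamma_f(U,Z)$ is of trace class, and that the
formula holds, for $f$ in the Besov class $B^2_{\infty1}$. Problem 1 of his paper
asks whether $f\in C^2(\Tdb)$ is enough to ensure
$\Gamma_f(U,Z)\in\mathcal S^1(\mathcal H)$. Coine, Le Merdy, Potapov, Sukochev and
Tomskova showed in \cite{CLPST2} that it is not, after settling the self-adjoint
analogue in \cite{CLPST1}. Our purpose is to give an elementary proof of their
result, which is Theorem \ref{main} below.

The proof in \cite{CLPST2} writes (\ref{second}) as a sum of a triple and a double
operator integral. The first is bounded from below by combining a norm formula for
bilinear Schur multipliers \cite[Theorem 6]{CLPST1}, commutator estimates from
\cite{AdPS}, and the block matrix reductions of \cite[Lemmas 22-25]{CLPST1}. The
second is bounded from above by a theorem of Birman and Solomyak. Counterexamples
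for remainders of higher order were later obtained in \cite{PSST}, by means of
multilinear Schur multipliers. Caspers and Reimann \cite[Section 8]{CR} gave a more
direct lower bound for the bilinear multiplier attached to the function $s|s|$ on
the real line, by approximating the triangular truncation.

We use none of these results. We perturb a diagonal unitary matrix by a matrix of
rank two. The leading terms of the relevant entries of (\ref{second}) can then be
read off from the relation $Vf(V)=f(V)V$, and they involve only the values of $f$
at the eigenvalues. We choose $f$ to vanish at every other eigenvalue. With this
choice the real parts of these entries have the same signs as the entries of a
Hilbert matrix, so the trace norm is bounded below by a sum of positive terms.

Several ideas come from earlier work. The shape of our perturbation, one row and
one column attached to the eigenvalue $1$, is suggested by \cite[Theorem 6]{CLPST1}
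and the way it is applied in \cite{CLPST2}. The final direct sum with repeated
blocks is also that of \cite{CLPST2}. Geometric sequences of eigenvalues were used
by Davies \cite{Davies} to produce triangular patterns, and in the second order
setting in \cite{CR}. Testing such a pattern against a Hilbert matrix is classical,
see \cite{KP}. Finding the entries of $f(V)$ from the commutation relation is
familiar in matrix analysis, see \cite{Parlett}.

Section 2 recalls two standard facts, with proofs. Section 3 contains the
commutator identity, Section 4 the function and the matrices, and Section 5 the
proof of the theorem.

We write $\norm{\ }_1$ and $\norm{\ }_2$ for the trace norm and the Hilbert-Schmidt
norm, $[X,Y]=XY-YX$ for the commutator, and $X_{pq}$ for the entries of a matrix $X$.

\section{Preliminaries on derivatives and on the trace norm}

We first recall why (\ref{second}) is well defined. Let
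$f(z)=\sum_{m\in\mathbb Z}c_mz^m$ belong to $C^2(\Tdb)$. Then
$\sum m^4|c_m|^2<\infty$, so $\sum|mc_m|<\infty$ by the Cauchy-Schwarz inequality.
Let $U$ be unitary, let $Z\in\mathcal S^2(\mathcal H)$ be self-adjoint and put
$V(t)=e^{itZ}U$. The derivatives of $V(t)$ and $V(t)^{-1}$ are $iZV(t)$ and
$-iV(t)^{-1}Z$. By the product rule, $t\mapsto V(t)^m-U^m$ is a $C^1$ map into
$\mathcal S^2(\mathcal H)$ whose derivative has norm at most $|m|\norm{Z}_2$. Hence
$$
f(V(t))-f(U)=\sum_{m\in\mathbb Z}c_m\bigl(V(t)^m-U^m\bigr)
$$
can be differentiated term by term in $\mathcal S^2(\mathcal H)$.

The second fact is a dual form of Hilbert's inequality, with its usual Fourier
series proof.

\begin{lemma}\label{Hilbert}
Every $n\times n$ matrix $X$ satisfies
$$
\biggl|\sum_{j,k=1}^n\frac{X_{jk}}{k-j+\frac12}\biggr|\leq\pi\norm{X}_1.
$$
\end{lemma}

\begin{proof}
By the singular value decomposition, it suffices to treat $X_{jk}=u_jv_k$, where
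$u$ and $v$ are unit vectors. For an integer $d$ we have
$\int_0^{2\pi}e^{i(d+\frac12)s}\,ds=2i/(d+\frac12)$. The sum therefore equals
$$
\frac1{2i}\int_0^{2\pi}e^{is/2}\Bigl(\sum_ju_je^{-ijs}\Bigr)
\Bigl(\sum_kv_ke^{iks}\Bigr)\,ds .
$$
Its modulus is at most $\pi$, by the Cauchy-Schwarz inequality and Parseval's identity.
\end{proof}

\section{From the Taylor remainder to commutators}

\begin{proposition}\label{commutator}
Let $f\in C^2(\Tdb)$, let $U$ be a unitary matrix and let $W$ be a self-adjoint
matrix of the same size. Put $D=\frac{d}{dt}\bigl(f(e^{itW}U)\bigr)_{\vert t=0}$. Then
\begin{equation}\label{order1}
[U,D]=[f(U),iWU]
\end{equation}
and
\begin{equation}\label{order2}
\lim_{t\to0}\,t^{-2}\bigl[U,\Gamma_f(U,tW)\bigr]=[D,iWU]-\tfrac12[f(U),W^2U].
\end{equation}
\end{proposition}

\begin{proof}
Set
\begin{align*}
E(t)&=e^{itW}U-U=itWU-\tfrac12t^2W^2U+O(t^3),\\
G(t)&=f(e^{itW}U)-f(U)=tD+o(t),
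\end{align*}
so that $\Gamma_f(U,tW)=G(t)-tD$. Since $U+E(t)$ commutes with $f(U)+G(t)$, and
$U$ commutes with $f(U)$, we have
$$
[U,G(t)]=[f(U),E(t)]+[G(t),E(t)].
$$
Dividing by $t$ and letting $t\to0$ gives (\ref{order1}). Subtracting $t$ times
(\ref{order1}) from the same identity gives
$$
\bigl[U,\Gamma_f(U,tW)\bigr]=[f(U),E(t)-itWU]+[G(t),E(t)].
$$
Dividing by $t^2$ and letting $t\to0$ gives (\ref{order2}).
\end{proof}

\section{A finite-dimensional example}

For $j\geq1$, put
$$
\alpha_j=4^{-j},\qquad\beta_j=\frac{\alpha_j}{2},\qquad
\varepsilon_j=\frac{1}{\sqrt{\log(j+1)}} .
$$
Thus $\alpha_1>\beta_1>\alpha_2>\beta_2>\cdots$. Fix a $C^\infty$-function
$\psi\colon\Rdb\to\Rdb$ which vanishes outside $(\frac12,2)$ and satisfies
$\psi(1)=1$, and define
$$
\varphi(\theta)=\sum_{j=1}^\infty\varepsilon_j\,\alpha_j^2\,\psi(\theta/\alpha_j),
\qquad\theta\in\Rdb.
$$
The $j$th term vanishes outside $(\alpha_j/2,2\alpha_j)$. These intervals are pairwise
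disjoint, and none of them contains $0$ or any $\beta_k$. For $r=0,1,2$, the $r$th
derivative of the $j$th term is bounded by $\varepsilon_j\sup|\psi^{(r)}|$. As
$\varepsilon_j\to0$ and the intervals are disjoint, the series converges uniformly
together with its first two derivatives. Hence $\varphi$ is a $C^2$-function
supported in $[0,\frac12]$, and
\begin{equation}\label{def_f}
f(e^{i\theta})=\varphi(\theta),\qquad|\theta|\leq\pi,
\end{equation}
defines a real-valued $f\in C^2(\Tdb)$. We keep this $f$ from now on. It satisfies
\begin{equation}\label{values}
f(1)=0,\qquad f(e^{i\alpha_j})=\varepsilon_j\alpha_j^2,\qquad f(e^{i\beta_k})=0.
\end{equation}

Let $n\geq1$. We consider matrices of size $2n+1$, with rows and columns labelled
by $0,1,\ldots,n,1',\ldots,n'$, and we set
$$
U_n=\operatorname{diag}\bigl(1,e^{i\alpha_1},\ldots,e^{i\alpha_n},
e^{i\beta_1},\ldots,e^{i\beta_n}\bigr),\qquad
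W_n=\begin{pmatrix}0&1&\cdots&1\\1&0&\cdots&0\\
\vdots&\vdots&&\vdots\\1&0&\cdots&0\end{pmatrix}.
$$
Then $U_n$ is unitary, $W_n$ is self-adjoint and $\norm{W_n}_2^2=4n$.

\begin{lemma}\label{entries}
For $1\leq j,k\leq n$, we have
$$
\lim_{t\to0}\,t^{-2}\,\Gamma_f(U_n,tW_n)_{jk'}=
\frac{\varepsilon_j\alpha_j^2}{4}\,\cot\frac{\alpha_j}{2}\,
\Bigl(\cot\frac{\alpha_j-\beta_k}{2}-i\Bigr).
$$
\end{lemma}

\begin{proof}
Write $U=U_n$, $W=W_n$, $\lambda=e^{i\alpha_j}$ and $\mu=e^{i\beta_k}$, and let $D$
be as in Proposition \ref{commutator}. The only nonzero entry in row $j$ of $iWU$
is $(iWU)_{j0}=i$, and the only nonzero entry in column $k'$ is $(iWU)_{0k'}=i\mu$.
Moreover $(W^2U)_{jk'}=\mu$.

Both $U$ and $f(U)$ are diagonal, and $f(1)=f(\mu)=0$. So the entries $(j,0)$ and
$(0,k')$ of (\ref{order1}) read
$$
(\lambda-1)D_{j0}=if(\lambda)\qquad\hbox{and}\qquad(1-\mu)D_{0k'}=0.
$$
It follows that
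$$
[D,iWU]_{jk'}=i\mu D_{j0}-iD_{0k'}=-\frac{\mu f(\lambda)}{\lambda-1}.
$$
Also $[f(U),W^2U]_{jk'}=\mu f(\lambda)$. Taking the entry $(j,k')$ of (\ref{order2})
and dividing by $\lambda-\mu\neq0$, we obtain
$$
\lim_{t\to0}\,t^{-2}\,\Gamma_f(U,tW)_{jk'}
=-f(\lambda)\Bigl(\frac1{\lambda-1}+\frac12\Bigr)\frac{1}{\lambda\mu^{-1}-1}.
$$
To conclude, use (\ref{values}) and the identity
$(e^{is}-1)^{-1}=-\frac12-\frac i2\cot\frac s2$, with $s=\alpha_j$ and with
$s=\alpha_j-\beta_k$.
\end{proof}

\begin{proposition}\label{estimate}
For every $n\geq1$,
$$
\liminf_{t\to0}\frac{\norm{\Gamma_f(U_n,tW_n)}_1}{\norm{tW_n}_2^2}
\,\geq\,\frac{\log n-1}{16\pi\sqrt{\log(n+1)}}\,.
$$
\end{proposition}

\begin{proof}
Let
$$
r_{jk}=\frac{\varepsilon_j\alpha_j^2}{4}\,\cot\frac{\alpha_j}{2}\,
\cot\frac{\alpha_j-\beta_k}{2}
$$
be the real part of the limit in Lemma \ref{entries}. Passing to a submatrix does
not increase the trace norm. Hence Lemma \ref{Hilbert}, applied to the block of
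entries $(j,k')$, gives
\begin{equation}\label{pairing}
\pi\liminf_{t\to0}\,t^{-2}\norm{\Gamma_f(U_n,tW_n)}_1
\,\geq\,\sum_{j,k=1}^n\frac{r_{jk}}{k-j+\frac12}.
\end{equation}

If $k<j$, then $-1<\alpha_j-\beta_k<0$. Both $r_{jk}$ and $k-j+\frac12$ are then
negative, so the corresponding term is positive and can be dropped.

If $k\geq j$, then $0<\alpha_j-\beta_k<\alpha_j$. The cotangent decreases on
$(0,\pi)$, and $\alpha_j\cot(\alpha_j/2)\geq2\cos(\alpha_j/2)\geq1$. Thus
$$
r_{jk}\geq\frac{\varepsilon_j}{4}\Bigl(\alpha_j\cot\frac{\alpha_j}{2}\Bigr)^2
\geq\frac{\varepsilon_n}{4}.
$$
For $0\leq d\leq n-1$, there are $n-d$ pairs $(j,k)$ with $k-j=d$. The right-hand
side of (\ref{pairing}) is therefore at least
$$
\frac{\varepsilon_n}{4}\sum_{d=0}^{n-1}\frac{n-d}{d+1}
\,\geq\,\frac{\varepsilon_n}{4}\,n(\log n-1).
$$
Since $\norm{tW_n}_2^2=4nt^2$, the result follows.
\end{proof}

\section{The counterexample for unitary operators}

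\begin{theorem}\label{main}
Let $f\in C^2(\Tdb)$ be given by (\ref{def_f}). On a separable Hilbert space
$\mathcal H$, one can find a unitary $U$ and a self-adjoint
$Z\in\mathcal S^2(\mathcal H)$ for which
$$
f(e^{iZ}U)-f(U)-\frac{d}{dt}\bigl(f(e^{itZ}U)\bigr)_{\vert t=0}
\,\notin\,\mathcal S^1(\mathcal H).
$$
\end{theorem}

\begin{proof}
The map $(U,Z)\mapsto\Gamma_f(U,Z)$ respects finite and countable direct sums.
Indeed, if $U$ and $Z$ are block diagonal, then $f(e^{itZ}U)$ is block diagonal for
every $t$, and its derivative is computed block by block.

Let $m\geq1$. The lower bound in Proposition \ref{estimate} tends to infinity with
$n$, so there is an $n$ such that
$$
\norm{\Gamma_f(U_n,tW_n)}_1\geq2^m\norm{tW_n}_2^2
$$
for all small enough $t>0$. Among these $t$, choose one for which
$\norm{tW_n}_2^2=2^{-m}/N$ with $N$ a positive integer. Let $\tilde U_m$ be the
direct sum of $N$ copies of $U_n$, and $\tilde Z_m$ the direct sum of $N$ copies of
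$tW_n$. Then
$$
\norm{\tilde Z_m}_2^2=2^{-m}\qquad\hbox{and}\qquad
\norm{\Gamma_f(\tilde U_m,\tilde Z_m)}_1\geq1.
$$

Now put $U=\bigoplus_{m\geq1}\tilde U_m$ and $Z=\bigoplus_{m\geq1}\tilde Z_m$. They
act on a countable direct sum $\mathcal H$ of finite-dimensional spaces. The
operator $U$ is unitary, $Z$ is self-adjoint with $\norm{Z}_2=1$, and
$$
\norm{\Gamma_f(U,Z)}_1=\sum_{m=1}^\infty\norm{\Gamma_f(\tilde U_m,\tilde Z_m)}_1
=\infty.\qedhere
$$
\end{proof}

\begin{remark}
The same argument gives the self-adjoint counterexample of \cite{CLPST1}, with a
bounded unperturbed operator. Replace $f$ by $\varphi$, and $e^{itW_n}U_n$ by
$A_n+tW_n$, where
$$
A_n=\operatorname{diag}(0,\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n).
$$
Differentiability follows as in Section 2, with the Fourier integral in place of
the Fourier series, because $\int|s\widehat\varphi(s)|\,ds<\infty$. In the proof of
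Proposition \ref{commutator} we now have $E(t)=tW_n$, so the right-hand sides of
(\ref{order1}) and (\ref{order2}) become $[\varphi(A_n),W_n]$ and $[D,W_n]$. The
limit in Lemma \ref{entries} becomes $\varepsilon_j\alpha_j/(\alpha_j-\beta_k)$.
This is negative for $k<j$ and at least $\varepsilon_n$ for $k\geq j$, so the rest
of the proof is unchanged.
\end{remark}

\end{document}
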